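\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Z}{\mathbb Z}
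\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\qm}{\mu^{\mathrm{qm}}}
\newcommand{\cw}[1]{\omega_{#1}^\vee}
\newcommand{\ca}[1]{\alpha_{#1}^\vee}

\begin{document}

\title[Normality of Schubert varieties for arbitrary reductive groups]
{Normality of Schubert varieties in affine Grassmannians\\ of arbitrary reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a Schubert variety in a twisted affine Grassmannian to be normal. It applies to every connected reductive group over $k((t))$ and to every special vertex, with no restriction on the ramification or the isogeny type. The proof determines the kernel of the differential of the normalization map along the closed orbit.

This completes the classification for adjoint groups. It also shows that, for wildly ramified groups, normality is not determined by the derived group.
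\end{abstract}

\maketitle

\section{Introduction}

Schubert varieties in twisted affine Grassmannians are the reduced special fibers of local models at special level. Let $G$ be a connected reductive group over $F=k((t))$, where $k$ is algebraically closed of characteristic $p$. If $p\nmid\#\pi_1(G^{\rm der})$, all Schubert varieties for $G$ are normal. This is due to Faltings \cite{Fal}, Pappas--Rapoport \cite{PR}, Fakhruddin--Haines--Louren\c{c}o--Richarz \cite{FHLR} and Louren\c{c}o \cite{Lou}. Haines--Louren\c{c}o--Richarz \cite{HLR} discovered that normality can fail for the remaining primes, and Bieker--Richarz \cite{BR} classified the normal Schubert varieties for split almost simple groups.

The closest earlier result is that of Bieker \cite[Theorem 1.1]{Bie}, for products of Weil restrictions of tamely ramified groups. He shows that $\Gr_{G,x,\le\bar\mu}$ is normal if $p\nmid\#\pi_1(M_{\bar\mu}^{\rm der})$, where $M_{\bar\mu}$ is a certain Levi subgroup. He proves the converse when $x$ is absolutely special and $G$ satisfies a further condition, which holds if $G$ is split or adjoint. He also shows that the converse fails in general.

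In this paper we give a criterion which is necessary and sufficient for all $G$ and all special vertices $x$.

\subsection{Results}
Assume $p>0$ and put $\cO=k[[t]]$. Let $x$ be a special vertex in the apartment of a maximal split torus, let $T$ be the centralizer of that torus, and fix a Borel subgroup containing $T$. Let $I$ be the Galois group of $F$. We write $\ft=\Lie T$, and $\ft_\cO$ for the Lie algebra of the N\'eron model of $T$. With $T^\scn$ the corresponding torus of $G^\scn$, set
\[
K_G=\ker\bigl(\ft^\scn/\ft^\scn_\cO\longrightarrow\ft/\ft_\cO\bigr).
\]
If $G$ splits over a tame extension $E/F$, then $\ft/\ft_\cO=(X_*(T)\otimes E/\cO_E)^I$. In that case $K_G$ is just the image of $\Lie\ker(G^\scn\to G)$.

\subsubsection{A normality criterion}
First let $H$ be absolutely almost simple and simply connected, with torus $T$. We label its relative simple roots by the least Bourbaki index in the corresponding Galois orbit. The fundamental weights give
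\[
T=\prod_i\Res_{F_i/F}\mathbb G_m,\qquad \ft/\ft_\cO=\bigoplus_iF_i/\cO_{F_i}.
\]
For $\xi=(\xi_i)$ in this space, $\pol(\xi_i)\ge0$ is the pole order of $\xi_i$ with respect to a uniformizer of $F_i$. The \emph{exponents} of a polar part $\sum_{j\ge1}c_jt^{-j}$ are the $j$ with $c_j\neq0$.

Let $\mu\in X_*(T^\ad)_I$ be dominant. Let $\la$ be the least dominant element below $\mu$, which we call minuscule. Write
\[
\mu-\la=\sum_im_i\ca i
\]
in terms of the simple \'echelonnage coroots. Let $\theta$ be the highest absolute root and $\qm$ the quasi-minuscule coweight.

In types $B_n$, $D_n$ and ${}^2D_{n+1}$ write $\mu=(\mu_1,\dots,\mu_n)$ in the standard coordinates; in the last case, drop the last coordinate of a lift of $\mu$. Define a partition $\nu$ by $\nu_i=\lfloor|\mu_i|\rfloor$, with $\nu_i=0$ for $i>n$. Put
\[
J(\nu)=\{\,j\ge1:\ \nu_{2r}=0\ \text{ or }\ j+r\le\nu_1+\dots+\nu_{2r}\,\},
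\]
where $r=r(j)$ always denotes the largest power of $2$ dividing $j$.

\begin{definition}\label{def:N}
The set $\cN_H(\mu)$ consists of $0$ and the nonzero $\xi\in K_{H^\ad}$ with the following properties.
\begin{itemize}
\item[(a)] In all types, $\pol(\xi_i)\le m_i$ for all $i$.
\item[(b)] In types $E_6$ and $E_7$, each exponent $j$ of $\xi$ with $p\nmid j$ satisfies $j<\langle\mu-\la,\theta\rangle$.
\item[(c)] In types $B_n$ and $D_n$, each exponent of $\xi$ lies in $J(\nu)$.
\item[(d)] In type ${}^2D_{n+1}$, choose $u\in F_n$ of norm $t$ and write $\xi_n=y_0+y_1u$ with $y_0,y_1\in F/\cO$. Then $\pol(y_1)\le\nu_1$, and each exponent of $y_0$ lies in $J(\nu)$.
\item[(e)] In types ${}^3D_4$ and ${}^2E_6$, and in type ${}^2A_{2n}$ if $x$ is not absolutely special, $\pol(\xi_1)<m_1$.
\item[(f)] In type ${}^2E_6$, if $\mu=s\qm$ with $s\not\equiv0,1\pmod 6$, then $\pol(\xi_1)<m_1-1$.
\end{itemize}
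\end{definition}

Types without a left superscript are split. The set $\cN_H(\mu)$ is a finite-dimensional $k$-vector space.

For general $G$ write $G^\scn=\prod_a\Res_{F^a/F}H_a$ with $H_a$ absolutely almost simple. A dominant $\bar\mu\in X_*(T)_I$ has a component $\bar\mu_a$ for each $H_a^\ad$. We form $\cN_{H_a}(\bar\mu_a)$ using any uniformizer of $F^a$.

\begin{theorem}\label{thm:main}
Let $G$ be any connected reductive group over $F$, let $x$ be any special vertex, and let $\bar\mu\in X_*(T)_I$ be dominant. Then $\Gr_{G,x,\le\bar\mu}$ is normal if and only if
\[
K_G\cap\bigoplus_a\cN_{H_a}(\bar\mu_a)=0.
\]
More precisely, this intersection is the kernel of the differential of the normalization map at the point of the closed orbit given by the minuscule coweight below $\bar\mu$.
\end{theorem}

For split groups only simple poles matter, and the theorem reduces to the Levi criterion of \cite{Bie}. For general groups, poles of every order occur. We do not treat non-special facets.

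\subsubsection{Classification of normal Schubert varieties}
The next corollary covers the absolutely simple adjoint groups and special vertices which are missing from the classification in \cite{Bie}. Its first part settles the cases left open in \cite[\S8.2]{Bie}.

\begin{corollary}\label{cor:adjoint}
Let the following groups be non-split.
\begin{enumerate}
\item Let $G=\mathrm{PU}_{2n+1}$ with $p\mid2n+1$, and let $x$ be special but not absolutely special. Then $\Gr_{G,x,\le\bar\mu}$ is normal if and only if $m_1\le1$.
\item Let $G=\mathrm{PU}_{2n}$ with $n\ge2$ and $p=2$. For $n$ even, $\Gr_{G,x,\le\bar\mu}$ is normal if and only if $m_1=0$. For $n$ odd, it is normal if and only if $m_1\le1$.
\item Let $n\ge3$ and $p=2$. For $G=\mathrm{GSO}_{2n+2}$ and for its adjoint group, $\Gr_{G,x,\le\bar\mu}$ is normal if and only if $\bar\mu$ is minuscule. For $G=\mathrm{SO}_{2n+2}$, it is normal if and only if $\bar\mu^\ad\in\{0,\qm\}$.
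\end{enumerate}
\end{corollary}

By (3), normality can change on passing to the derived group. Central quotients of Weil restrictions show that the Levi condition can be arbitrarily far from necessary. The case $e=3$, $m_1=1$ of (1) below is the example in \cite[\S5.2]{Bie}.

\begin{corollary}\label{cor:res}
Let $p=2$, let $F'/F$ have odd degree $e$, and let $G=(\Res_{F'/F}H)/\boldsymbol\mu_2$.
\begin{enumerate}
\item If $H=\mathrm{SL}_2$, then $\Gr_{G,x,\le\mu}$ is normal if and only if $m_1<e$.
\item If $H=\Spin_{2n+1}$ with $n\ge3$, it is normal if and only if $\mu_1+\dots+\mu_n<2e$ or $\mu_1+\mu_2\le e$.
\end{enumerate}
\end{corollary}

\subsection{Proof strategy}
As in \cite{HLR}, normality is a question about tangent spaces of Schubert varieties for $G^\scn$. We make this reduction in Section \ref{sec:schubert}. The main task is then to compute the part of these tangent spaces which lies in $K_{H^\ad}$.

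In Section \ref{sec:construct} we produce tangent vectors by multiplying central loops, by differentiating with respect to $t$, and by letting two poles collide in a Beilinson--Drinfeld Grassmannian. The last degeneration is the one used for Demazure modules in \cite{Zhu}. In Sections \ref{sec:split} and \ref{sec:ramified} we apply these constructions type by type, and we find equations showing that there are no further tangent vectors.

Condition (a) is a pole condition of the kind introduced by Finkelberg--Mirkovi\'c \cite{FM}. Such conditions and rank one subgroups are applied to tangent spaces in \cite[\S4]{KPZ}. Over $\mathbb C$, the bound in (b) was proved for root vectors by Besson--Hong--Yu \cite[\S2]{BHY} using Segal--Sugawara operators. Lemma \ref{lem:E} is a counterpart in characteristic $p$.

\section{Affine Grassmannians and Schubert varieties}\label{sec:schubert}

\subsection{Coweights}
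From now on $H$ and $T$ are as in Definition \ref{def:N}, $Z$ is the center of $H$, and $E$ is its splitting field. A \emph{coweight} is an element of $X_*(T^\ad)_I$, and a bar denotes the image of an absolute coweight. We use the tables of \cite{Bou}. The support of a linear combination of simple coroots is the set of indices with nonzero coefficient.

\begin{lemma}\label{lem:min}
Let $A$ be a set of simple roots, and let $\mu-\nu=\sum c_i\ca i$ with $c_i\in\Z$ and $c_i\ge0$ for $i\in A$. Suppose that, for the subsystem spanned by the other simple roots, $\mu$ is dominant and $\nu$ is minuscule or zero. Then $\nu\le\mu$.
\end{lemma}

\begin{proof}
The coweight $\mu-\sum_{i\in A}c_i\ca i$ is dominant for the subsystem. It is congruent to $\nu$ modulo the coroot lattice of the subsystem, and $\nu$ is the least dominant element of this class.
\end{proof}

\subsection{Tangent spaces and normality}
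Let $P\subset LH$ be the positive loop group of the parahoric model at $x$. We lift coweights to a reductive group $\tilde H$ with derived group $H$, by default $H\rtimes T^\ad$. A pair $\la\le\mu$ is lifted so that $\mu-\la$ lies in the coroot lattice. Let $X_\mu$ be the reduced closure of the $P$-orbit of $t^\mu$ in $(LH\cdot t^\mu)/P$. This is a translate of a Schubert variety for $H$. For any dominant $\la\le\mu$ define
\[
Y(\la,\mu)=\{\zeta\in LT:\zeta t^\la\in X_\mu\},\qquad
\Theta(\la,\mu)=\{\xi\in\ft/\ft_\cO:1+\ve\xi\in Y(\la,\mu)(k[\ve])\},
\]
where $\ve^2=0$. Thus $Y(\la,\mu)$ is a closed subfunctor of $LT$ and $\Theta(\la,\mu)$ is a vector space. Neither depends on $\tilde H$.

We use the following known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item Schubert varieties for simply connected groups are normal \cite{Fal,PR,FHLR}, \cite[Theorem 1.1]{Lou}.
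\item A Schubert variety for $G^\scn$ maps to the corresponding one for $G$ by a finite birational universal homeomorphism \cite[Proposition 3.5]{HR}.
\item Exclude type ${}^2A_{2n}$ with $p=2$, and let $\mu'$ be a dominant absolute coweight. The equal characteristic local model for $\tilde H$, $x$ and $\mu'$ has special fiber $X_{\bar\mu'}$ as a scheme \cite[Theorem 1.1 and the remark after it]{FHLR}.
\end{enumerate}
\end{theorem}

In (1), \cite{Lou} is needed only for ${}^2A_{2n}$ with $p=2$. It assumes a finite residue field. This is harmless, since $E/F$ is then given by $y^2+y=t^{-m}$ for a suitable uniformizer $t$.

The next statement extends \cite[Proposition 2.1, Corollary 5.12]{HLR} to all groups.

\begin{proposition}\label{prop:reduce}
Let $\bar\la\le\bar\mu$ be minuscule. The kernel of the differential of the normalization map of $\Gr_{G,x,\le\bar\mu}$ at $t^{\bar\la}$ is $K_G\cap\bigoplus_a\Theta(\bar\la_a,\bar\mu_a)$. It vanishes if and only if $\Gr_{G,x,\le\bar\mu}$ is normal.
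\end{proposition}

\begin{proof}
Translate by $t^{-\bar\la}$. By Theorem \ref{thm:known}, the normalization is the product of the varieties $t^{-\bar\la_a}X_{\bar\mu_a}$ inside $\Gr_{G^\scn,x}$. The tangent space of $\Gr_{G,x}$ at the base point is $\Lie G/\Lie\mathcal G_x$. The open cells of $\mathcal G^\scn_x$ and $\mathcal G_x$ have the same root group factors, and their torus factors are the connected N\'eron models. So the differential of $\Gr_{G^\scn,x}\to\Gr_{G,x}$ has kernel $K_G$. This gives the first claim.

A finite bijective morphism of varieties is an isomorphism near a closed point exactly when its differential there is injective. The non-normal locus is closed and $L^+\mathcal G_x$-stable, so it contains $t^{\bar\la}$ unless it is empty.
\end{proof}

Theorem \ref{thm:main} therefore follows from the next result, which is proved in Sections \ref{sec:split} and \ref{sec:ramified}.

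\begin{theorem}\label{thm:tangent}
If $\la\le\mu$ with $\la$ minuscule, then $\Theta(\la,\mu)\cap K_{H^\ad}=\cN_H(\mu)$.
\end{theorem}

Multiplication by the order of $Z$ on $T$ factors through $T^\ad$, so it kills $K_{H^\ad}$. We may thus assume that $p$ divides this order. In particular, type ${}^2A_{2n}$ with $p=2$ does not occur. Neither does ${}^6D_4$, which exists only for $p=3$.

\subsection{Pole conditions}
The preimage of $X_\mu$ in $LH\cdot t^\la$ is reduced, and the elements $k_1t^\mu k_2$ with $k_1,k_2\in P(k)$ are dense in it. Hence a bound on pole orders which holds for all these elements also holds for $(1+\ve\xi)t^\la$ whenever $\xi\in\Theta(\la,\mu)$. All our upper bounds arise in this way. For the same reason, a homomorphism respecting the parahoric subgroups maps $X_\mu$ into the Schubert variety defined by the image of $t^\mu$.

\begin{lemma}\label{lem:a}
Every $\xi\in\Theta(\la,\mu)$ satisfies condition {\rm(a)}.
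\end{lemma}

\begin{proof}
Extend the irreducible representation of $H_E$ with lowest weight $-\omega_i$ to $\tilde H_E$. The point $x$ defines a $P(k)$-invariant norm on it which is split by the weight spaces. Let $\phi$ be the diagonal matrix coefficient of the lowest weight line; it is defined over $F_i$. As $\mu$ is dominant, $t^\mu$ has operator norm $|\phi(t^\mu)|$. So $\phi(k_1t^\mu k_2)/\phi(t^\mu)$ is integral. Therefore $\xi_i\,\phi(t^\la)/\phi(t^\mu)=\xi_i\,\omega_i(t^{\mu-\la})$ is integral. The element $\omega_i(t^{\mu-\la})$ has valuation $m_i$ in $F_i$.
\end{proof}

\section{Constructions of tangent vectors}\label{sec:construct}

\subsection{Products and rank one subgroups}
In this section $\la$ need not be minuscule.

\begin{lemma}\label{lem:basic}
Let $\la\le\mu$ and $\nu,\mu'$ be dominant coweights.
\begin{enumerate}
\item If $\mu+\nu\le\mu'$, then $Y(\la,\mu)\subset Y(\la+\nu,\mu')$.
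\item If $\la\le\nu\le\mu$, then $(Y(\nu,\mu)\cap LZ)\cdot Y(\la,\nu)\subset Y(\la,\mu)$.
\item Exclude type ${}^2A_{2n}$. Let $\beta$ be a positive relative root with rank one group $\Res_{F_\beta/F}\mathrm{SL}_2$. Suppose that the dominant conjugate of $\la+d\beta^\vee$ is $\le\mu$. Then $\Theta(\la,\mu)$ contains the image of $\diag(y,-y)$ for all $y\in F_\beta$ with $\pol(y)\le d$.
\item If $H$ is split and $i\in\supp(\mu-\la)$, then $\ca it^{-1}\in\Theta(\la,\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $t^\nu X_\mu\subset X_{\mu+\nu}$. We will use it without comment.

For (2), let $\zeta\in(Y(\nu,\mu)\cap LZ)(C)$ for a $k$-algebra $C$. Since $\zeta$ commutes with $P$, it maps the open orbit of $X_\nu\otimes C$ into $X_\mu$. This orbit is schematically dense, so $\zeta$ maps all of $X_\nu\otimes C$ into $X_\mu$.

Part (3) reduces to $\mathrm{GL}_2$ with $\la=(c+d,d)$ and $\mu=(c+2d,0)$, where $c\ge0$. The preimage of $X_\mu$ is the scheme of integral matrices whose determinant is $t^{c+2d}$ times a unit \cite[proof of Proposition 2.7]{Lou}. It contains $\diag(t^{c+d}(1+\ve y),t^d(1-\ve y))$.

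For (4), let $\Delta$ be a connected component of $\supp(\mu-\la)$. Consider the sums $\gamma$ of the simple coroots over connected subdiagrams of $\Delta$ which contain a short simple coroot of $\Delta$. They span the coroot lattice of $\Delta$, they are short coroots of $\Delta$, and $\la+\gamma\le\mu$.

We argue as in \cite{Ste}. If $\langle\la+\gamma,\alpha_i\rangle<0$, then $\langle\mu-\la-\gamma,\alpha_i\rangle>0$. So $i\in\supp(\mu-\la-\gamma)$, and $i\in\Delta$. As $\gamma$ is short, $\langle\gamma,\alpha_i\rangle=-1$ and $\langle\la,\alpha_i\rangle=0$. Thus $s_i(\la+\gamma)=\la+s_i\gamma\le\mu$. Repeating this shows that the dominant conjugate of $\la+\gamma$ is $\le\mu$, and (3) applies.
\end{proof}

\subsection{Fusion}

\begin{lemma}\label{lem:special}
Let $R$ be a discrete valuation ring. Let $\pi\colon\tilde\cX\to\cX$ be a schematically dominant morphism of proper $R$-schemes, with $\tilde\cX$ flat. Suppose that the special fiber of $\tilde\cX$ is integral and maps birationally onto a normal variety $X\subset\cX$. Then $X$ is the special fiber of $\cX$.
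\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer and $\mathcal F=\pi_*\cO_{\tilde\cX}\supset\cO_\cX$. By flatness and normality, $\mathcal F/\varpi$ embeds in $\cO_X$. As $\cO_\cX\to\cO_X$ is surjective, $\mathcal F/\varpi=\cO_X$. Nakayama's lemma now gives $\cO_\cX=\mathcal F$ along the special fiber.
\end{proof}

Let $R$ be a copy of $\cO_E$ with fraction field $\mathbb K$, and let $t_0\in R$ be the image of $t$. The ring $\mathbb B=R[[t]][1/t(t-t_0)]$ maps to $\mathbb K((t))$, to $\mathbb K((t-t_0))$ and to $k((t))$. The group $H$ splits over $\mathbb K[[t-t_0]]$. We mark objects attached to the split form of $H$ with a prime.

\begin{proposition}\label{prop:fusion}
Let $\la\le\mu$ be dominant coweights and let $\la'\le\mu'$ be dominant absolute coweights. Assume that $H$ is split or that $\la=\la'=0$. Let $C$ be a finite $k$-algebra and $\zeta\in T(C\otimes\mathbb B)$. Suppose that the expansion of $\zeta$ at $t=0$ lies in $Y(\la,\mu)$, and that its expansion at $t=t_0$ lies in $Y'(\la',\mu')$. Then the image of $\zeta$ in $T(C((t)))$ lies in $Y(\la+\bar\la',\mu+\bar\mu')$.
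\end{proposition}

\begin{proof}
Consider the Beilinson--Drinfeld Grassmannian over $R$ of torsors under the parahoric model of $\tilde H$, trivialized outside $t(t-t_0)=0$. Its special fiber is $\Gr_{\tilde H,x}$. Its generic fiber is the product of the affine Grassmannians at $0$ and at $t_0$.

Let $\tilde\cX$ classify a point of the local model for $\mu'$, which is a modification at $t_0$, followed by a modification at $0$ bounded by $\mu$. This is an $X_\mu$-bundle over the local model, so it is proper and flat over $R$. By Theorem \ref{thm:known}(3) its special fiber is the convolution variety $X_{\bar\mu'}\mathbin{\tilde\times}X_\mu$. That variety maps birationally onto the normal variety $X_{\mu+\bar\mu'}$.

By Lemma \ref{lem:special}, the schematic image $\cX$ of $\tilde\cX$ in the Beilinson--Drinfeld Grassmannian has special fiber $X_{\mu+\bar\mu'}$. Its generic fiber is $(X_\mu\times X'_{\mu'})_{\mathbb K}$. The $C\otimes R$-point $\zeta\,t^\la(t-t_0)^{\la'}$ lies in $\cX$ generically. Since $C\otimes R$ is flat over $R$, it lies in $\cX$.
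\end{proof}

Call a dominant absolute coweight $\mu'\ge0$ \emph{$d$-large} if $\Theta'(0,\mu')$ contains $\ca it^{-j}$ for all $i$ and all $j\le d$. Call an $\cO$-submodule $L\subset\ft$ \emph{tangent to $\mu$} if its image lies in $\Theta(0,\mu)$.

\begin{corollary}\label{cor:fusion}
If $L$ is tangent to $\mu$ and $\mu'$ is $d$-large, then $t^{-d}L$ is tangent to $\mu+\bar\mu'$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:fusion} to $\zeta=1+\ve(t-t_0)^{-d}\xi$ with $\xi\in L$.
\end{proof}

\subsection{Differentiation}
For the rest of this section $H$ is split. Let $Q^\vee$ be the coroot lattice and $\fz\subset Q^\vee\otimes k$ the Lie algebra of the center over $k$.

\begin{lemma}\label{lem:diff}
Let $0\le\nu\le\mu$ be dominant and $z\in\fz$. Suppose that the support of $\nu+z\in Q^\vee\otimes k$ lies in $\supp(\mu-\nu)$. If $\zeta\in Y(0,\nu)(C)$, then
\[
(1+\ve z/t)\,\zeta(t+\ve)\in Y(0,\mu)(C[\ve]).
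\]
If the hypothesis holds for $z=0$, then $d/dt$ maps $\Theta(0,\nu)$ into $\Theta(0,\mu)$.
\end{lemma}

\begin{proof}
The map $g\mapsto(1+\ve z/t)g(t+\ve)$ induces an automorphism of the affine Grassmannian over $k[\ve]$. It sends $k_1t^\nu$ to $k_1(t+\ve)\,(1+\ve(\nu+z)/t)\,t^\nu$, which lies in $X_\mu$ by Lemma \ref{lem:basic}(4). By schematic density it maps $X_\nu$ into $X_\mu$. For $z=0$ it sends $1+\ve'\xi$ to $1+\ve'\xi+\ve\ve'\,d\xi/dt$, which gives the last claim.
\end{proof}

\begin{corollary}\label{cor:chain}
Let $0=\mu^0<\dots<\mu^d$ be dominant, with each $\mu^{b+1}-\mu^b$ of full support. Then $\mu^d$ is $d$-large. In particular, $d\theta^\vee$ is $d$-large.
\end{corollary}

\begin{proof}
Lemmas \ref{lem:basic} and \ref{lem:diff} also hold in characteristic zero, and there they give the claim by induction on $d$. A Demazure resolution of $X_{\mu^d}$ lifts to a smooth projective scheme over $W(k)$, which maps to the affine Grassmannian of the Chevalley group. For $j\le d$, its schematic image contains the $W(k)[\ve]$-point $1+\ve\ca it^{-j}$, because this is true generically. Now apply Lemma \ref{lem:special}.
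\end{proof}

\subsection{Central distributions in characteristic two}
Let $p=2$ and fix $0\ne z\in\fz(\mathbb F_2)$. It spans the Lie algebra of a central subgroup $\boldsymbol\mu_2$. Put
\[
\Gamma_N=\{1+c_1t^{-1}+\dots+c_Nt^{-N}:c_i^2=0\}\subset L\boldsymbol\mu_2,\qquad U_N=k[\Gamma_N]^*.
\]
Then $\Gamma=\bigcup\Gamma_N$ is a group with distribution algebra $U=\bigcup U_N$.

The $c_i$ have the same coproduct as the complete symmetric functions. Hence $U$ is a subring of the ring of symmetric functions over $k$. Its basis dual to the squarefree monomials in the $c_i$ consists of the monomial symmetric functions $\mathbf m_S$, where $S$ is a partition with distinct parts. The subspace $U_N$ is spanned by those with all parts $\le N$. Let $\delta_j=\mathbf m_{(j)}$ be the power sum, and let $\cD_a$ be the span of $1,\delta_1,\dots,\delta_a$.

\begin{lemma}\label{lem:sym}
We have $\delta_j^2=\delta_{2j}$ and $\delta_{2N-1}\in U_1^{N-1}U_N$. For $N\ge2$ we also have $\delta_{2N-1}\in\delta_N\delta_{N-1}+U_N$.
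\end{lemma}

\begin{proof}
The first claim is clear, and the last follows from $\delta_N\delta_{N-1}=\delta_{2N-1}+\mathbf m_{(N,N-1)}$.

Let $S=(b+1,S')$ have distinct parts, with $b\ge N$ and $|S|\le2N-1$. All parts of $S'$ are smaller than $b$, so $\delta_1\mathbf m_{(b,S')}\in\mathbf m_S+U_b$. By induction on $b$, the elements of $U_b$ of degree at most $2N-1$ lie in $U_1^{b-N}U_N$. Take $b=2N-1$.
\end{proof}

Let $U(\la,\mu)\subset U$ be the annihilator of the ideal of $\Gamma\cap Y(\la,\mu)$. Then $zt^{-j}\in\Theta(\la,\mu)$ if and only if $\delta_j\in U(\la,\mu)$. Call a pair $(\la,\mu)$ of dominant coweights a \emph{step} if $\la\le\mu$ and $\supp z\subset\supp(\mu-\la)$.

\begin{lemma}\label{lem:U}
\leavevmode
\begin{enumerate}
\item If $\la\le\nu\le\mu$, then $U(\la,\nu)\,U(\nu,\mu)\subset U(\la,\mu)$.
\item If $(\la,\mu)$ is a sum of $N$ steps, then $U_N\subset U(\la,\mu)$.
\item If $\cD_a\cD_b\subset U(\la,\mu)$ and $\cD_{a'}\cD_{b'}\subset U(\la',\mu')$, then $\cD_{a+a'}\cD_{b+b'}\subset U(\la+\la',\mu+\mu')$.
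\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Lemma \ref{lem:basic}(2), and the case $N=1$ of (2) is Lemma \ref{lem:basic}(4). For $N>1$ take $C=k[\Gamma_N]$ and
\[
\zeta=1+\frac{c_1t^{N-1}+\dots+c_N}{t^{N-1}(t-t_0)}.
\]
Every nilpotent element of $C\otimes\mathbb K$ has square zero. So, by Weierstrass preparation, the expansions of $\zeta$ at $0$ and at $t_0$ lie in $\Gamma_{N-1}\cdot L^+\boldsymbol\mu_2$ and $\Gamma_1\cdot L^+\boldsymbol\mu_2$. Proposition \ref{prop:fusion} and induction give (2).

The inclusion $\cD_a\cD_b\subset U(\la,\mu)$ means that $(1+\ve_1zf_1)(1+\ve_2zf_2)\in Y(\la,\mu)$ whenever $\pol(f_1)\le a$ and $\pol(f_2)\le b$. For (3), apply Proposition \ref{prop:fusion} with $f_1\in t^{-a}(t-t_0)^{-a'}k[t]$ and $f_2\in t^{-b}(t-t_0)^{-b'}k[t]$.
\end{proof}

\section{Proof of Theorem \ref{thm:tangent} for split groups}\label{sec:split}

Now $\la$ is minuscule and $K_{H^\ad}=\fz\otimes F/\cO$. The space $\Theta(\la,\mu)$ is graded by loop rotation and defined over $\mathbb F_p$, and so is $\cN_H(\mu)$. It therefore suffices to test the vectors $zt^{-j}$ with $0\ne z\in\fz(\mathbb F_p)$. By Lemma \ref{lem:a} we may assume that
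\begin{equation}\label{eq:a}
j\le m_i\qquad\text{for all }i\in\supp z.
\end{equation}

\subsection{Types $A$ and $C$}
For $\mathrm{SL}_n$ with $p\mid n$ we may take $z=\sum i\ca i$. If $p\mid l$, then $m_{l\pm1}\ge j$ and $2m_l-m_{l-1}-m_{l+1}=\langle\mu-\la,\alpha_l\rangle\ge-1$. Hence $m_l\ge j$ for all $l$. The sum of any $l$ coordinates of $\la+j\ca i$ is at most $\la_1+\dots+\la_l+j$, so its dominant conjugate is $\le\mu$. Lemma \ref{lem:basic}(3) gives $zt^{-j}\in\Theta(\la,\mu)$.

In type $C_n$ we have $1\in\supp z$, and $\mu-\la$ is a partition with first part $m_1\ge j$. Hence $\mu-\la\ge je_1=j\theta^\vee$, and Corollary \ref{cor:chain} applies.

\subsection{Types $E_6$ and $E_7$}\label{sec:E}

\begin{lemma}\label{lem:E}
If $zt^{-j}\in\Theta(\la,\mu)$ and $p\nmid j$, then $j<\langle\mu-\la,\theta\rangle$.
\end{lemma}

\begin{proof}
Take for $\tilde H$ a standard Levi subgroup of $E_8$. Let $q$ be the invariant quadratic form on $\Lie E_8$ with value $1$ on coroots, and let $B$ be its polar form. For $g=k_1t^\mu k_2$ we have
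\[
g^{-1}\frac{dg}{dt}=\Ad(k_2^{-1})\bigl(\Ad(t^{-\mu})(A_1+\mu/t)+A_2\bigr)
\]
with $A_1,A_2\in\Lie H(\cO)$. This has pole order at most $\langle\mu,\theta\rangle$. Its value under $q$ is
\[
q(A_1+\mu/t)+q(A_2)+B\bigl(\Ad(t^{-\mu})A_1+\mu/t,\,A_2\bigr),
\]
which has pole order at most $\max(2,\langle\mu,\theta\rangle)$.

At $g=(1+\ve zt^{-j})t^\la$ we get $g^{-1}dg/dt=\la/t-\ve jzt^{-j-1}$. If $\la=0$, the first bound proves the claim. If $\la=\cw i\neq0$, then $B(\la,z)$ is the $i$-th coefficient of $z$. It is nonzero, because $\supp z=\{1,3,5,6\}$ in type $E_6$ and $\supp z=\{2,5,7\}$ in type $E_7$. The second bound gives $j+2\le\langle\mu,\theta\rangle=\langle\mu-\la,\theta\rangle+1$.
\end{proof}

Conversely, assume \eqref{eq:a} and (b). We write elements of $Q^\vee$ in the basis of simple coroots.

\subsubsection{Type $E_6$}
Here $p=3$ and $\langle\mu-\la,\theta\rangle=m_2$. We have
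\[
\theta^\vee=(1,2,2,3,2,1),\qquad\kappa:=\cw1+\cw6=(2,2,3,4,3,2),\qquad\cw4=(2,3,4,6,4,2).
\]
Put $\mu^{2s+1}=s\kappa+\theta^\vee$ and $\mu^{2s+2}=s\kappa+\cw4$. Consecutive differences have full support, so $\mu^d$ is $d$-large. The coefficients of $\mu^d$ at $1,6,2$ are $d,d,d+1$.

Suppose that $6\mid d$. The coefficient of $\mu^{d-1}$ at $2$ vanishes in $k$, and $\frac d2\kappa-\mu^{d-1}=(1,0,1,1,1,1)$. As $d-1\neq0$ in $k$, Lemma \ref{lem:diff} shows that $\frac d2\kappa$ is $d$-large.

If $m_2>j$, Lemma \ref{lem:min} with $A=\{1,2,6\}$ gives $\mu-\la\ge\mu^j$, and we are done. Otherwise $3\mid j$ by (b). We have
\begin{equation}\label{eq:E6}
2\omega_2-\omega_1-\omega_6=2\alpha_2+\alpha_3+2\alpha_4+\alpha_5.
\end{equation}
Pairing with $\mu-\la$ and using $m_2\le j\le m_1,m_6$, we find that $m_1=m_6=m_2=j$ and that $\mu-\la$ is orthogonal to $\alpha_2,\dots,\alpha_5$. Thus $\mu-\la=\frac j2\kappa$ with $6\mid j$, and this is $j$-large.

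\subsubsection{Type $E_7$}
Here $p=2$ and $\langle\mu-\la,\theta\rangle=m_1$. We have
\[
\cw1=(2,2,3,4,3,2,1),\qquad\cw6=(2,3,4,6,5,4,2),\qquad2\cw7=\cw6+\ca7.
\]
The pairs $(0,\cw1)$ and $(\cw1,\cw6)$ are steps, so $\delta_2=\delta_1^2\in U(0,\cw6)$. Moreover $\cw6+z=\ca7$ in $Q^\vee\otimes k$. Lemma \ref{lem:diff}, applied to $1+\ve'zt^{-2}$, gives $\delta_1\delta_2\in U(0,2\cw7)$. With $\gamma=\cw1+2\cw7$ we obtain
\[
\cD_1\subset U(0,\cw1),\qquad\cD_1\cD_1\subset U(0,\cw6),\qquad\cD_2\cD_1\subset U(0,2\cw7),\qquad\cD_4\subset U(0,\gamma).
\]
In the last inclusion, $\cD_3$ comes from Lemma \ref{lem:U}(3), and $\delta_4=(\delta_1\delta_2)\delta_1$ comes from Lemma \ref{lem:U}(1).

Let $j$ be odd, so that $m_1\ge j+1$ and $m_7\ge j$. Apply Lemma \ref{lem:min} with $A=\{1,7\}$. It gives $\mu-\la\ge a\gamma+\cw1$ if $j=4a+1$, and $\mu-\la\ge a\gamma+\cw1+\cw6$ if $j=4a+3$. By Lemma \ref{lem:U}(3), $\cD_j\subset U(\la,\mu)$.

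Let $j$ be even. Lemma \ref{lem:min} with $A=\{7\}$ gives $\mu-\la\ge2c\cw7+\nu$, where $\nu=0,\cw1,\cw6$ according as $j=3c,\,3c+1,\,3c+2$. Apply Lemma \ref{lem:U}(3), using $\cD_2\cD_1$ and $\cD_1\cD_2$ alternately for the $c$ summands $2\cw7$. This gives $\cD_{j/2}\cD_{j/2}\subset U(\la,\mu)$, and $\delta_j=\delta_{j/2}^2$.

\subsection{Types $B$ and $D$}\label{sec:BD}
Here $p=2$. Let $z_0$ span the Lie algebra of the kernel of $\Spin\to\mathrm{SO}$. Thus $z_0=\ca n$ in type $B_n$, and $z_0=\ca{n-1}+\ca n$ in type $D_n$.

\begin{lemma}\label{lem:upper}
If $z_0t^{-j}\in\Theta(\la,\mu)$, then $j\in J(\nu)$.
\end{lemma}

\begin{proof}
Using $\Spin_{2n+1}\subset\Spin_{2n+2}$ we reduce to type $D_n$. As $p=2$, the Clifford algebra is $M_2^{\otimes n}$. The basis vectors of the $i$-th hyperbolic plane are the off-diagonal matrix units of the $i$-th factor, and $z_0$ is the identity matrix.

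Let $u^2=t$ and $\tau_i=\diag(u^{2\mu_i},1)$. We may represent $t^\la$ by $\bigotimes\diag(u^{2\la_i},1)$. Then $t^\mu$ is $\bigotimes\tau_i$ times a power of $u$. For a variable $\eta$ put
\[
h(g)=g(u)^{-1}g(u+\eta),\qquad\rho=1+\eta/u,\qquad\cR=k[[u,\eta/u]],\qquad\mathcal M=\prod_{i=1}^n\bigl(\cR+\eta u^{-2\nu_i}\cR\bigr).
\]
The $\cR$-module $\mathcal M\subset k((u))[[\eta]]$ is defined by pole bounds on the coefficients of the powers of $\eta$. The substitution $u\mapsto u+\eta$ sends $t$ to $t+\eta^2$.

Let $\mathcal A\subset M_2(k[[u,\eta]])$ be the ring of matrices $a$ with $\eta\mid a_{12},a_{21}$ and $\eta^2\mid a_{11}-a_{22}$. The kernel of $H(\cO[[\eta^2]])\to H(\cO)$ is generated by torus elements congruent to $1$ modulo $\eta^2$ and by root elements $1+\eta^2c\,vw$. Here $v,w$ are basis vectors from different planes. So every element of this kernel is a sum of pure tensors with factors in $\mathcal A$.

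Apply this to $k_1(t)^{-1}k_1(t+\eta^2)$ and $k_2(t+\eta^2)k_2(t)^{-1}$. We find that $h(k_1t^\mu k_2)$ is conjugate under $k_2$ to an $\cR$-linear combination of pure tensors with factors
\[
b_i=\tau_i^{-1}a\,\tau_i\,\diag(\rho^{2\mu_i},1)\,a',\qquad a,a'\in\mathcal A.
\]
If $\mu$ is integral, the entries of $b_i$ lie in $\cR+\eta u^{-2\nu_i}\cR$. So the entries of $h$ lie in $\mathcal M$. If $\mu$ is half-integral, then
\[
\tr b_i\in a_{11}a'_{11}\rho^{2\mu_i}+a_{22}a'_{22}+\eta^2u^{-2\nu_i-1}\cR\ \subset\ (\eta/u)\bigl(\cR+\eta u^{-2\nu_i}\cR\bigr),
\]
because $p=2$. So $\tr h\in(\eta/u)^n\mathcal M$.

At $g=(1+\ve t^{-j})t^\la$ we have
\[
h=(1+\ve f)\bigotimes\diag(\rho^{2\la_i},1),\qquad f=(t+\eta^2)^{-j}-t^{-j}.
\]
In the half-integral case each $1+\rho^{2\la_i}$ is $\eta/u$ times a unit of $\cR$. In both cases it follows that $f\in\mathcal M$.

The coefficient of $\eta^{2r}$ in $f$ is $t^{-j-r}$, since $\binom{-j}{r}$ is odd. The same coefficient of an element of $\mathcal M$ has pole order in $u$ at most
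\[
\max_{0\le s\le2r}\bigl(2(\nu_1+\dots+\nu_s)+2r-s\bigr).
\]
If $\nu_{2r}>0$, this maximum is $2(\nu_1+\dots+\nu_{2r})$. Hence $j\in J(\nu)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $H$ be of type $B_n$ or $D_{n+1}$. Let $\nu$ be a partition with at most $n$ parts, and let $\la\in\{0,e_1\}$ be the minuscule coweight below it. If $2j\le|\nu|$ and $j\in J(\nu)$, then $z_0t^{-j}\in\Theta(\la,\nu)$.
\end{lemma}

\begin{proof}
Adding two boxes to a Young diagram, within the first $n$ rows, is a step for $z_0$. Write $j=(2N-1)r$.

If $\la\ne0$, set aside the top box of the first column of $\nu$. Call a remaining box \emph{high} if it is among the top $2r$ remaining boxes of its column. The number of high boxes is $\nu_1+\dots+\nu_{2r}$ if $\nu_{2r+1}>0$, and it is $|\nu|-|\la|\ge2j$ otherwise. In both cases it is at least $j+r=2Nr$.

List the high boxes column by column, and color the first $2Nr$ of them cyclically with the colors $1,\dots,r$. Each color occurs $2N$ times, and at most twice in any column. In each column count the boxes of color $\le s$, together with the box set aside. Let $\nu^s$ be the partition with these column lengths, up to order. Then $\nu^0=\la$ and $\nu^r\subset\nu$.

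A partition is the sum of its columns. A column containing the color $s$ twice gives a step, and so do two columns containing it once. Thus $(\nu^{s-1},\nu^s)$ is a sum of $N$ steps. Moreover $|\nu|-|\nu^r|\ge2(N-1)r$, so there is a chain of $(N-1)r$ further steps inside $\nu$. Lemmas \ref{lem:sym} and \ref{lem:U} give
\[
\delta_j=\delta_{2N-1}^r\in U_N^r\,U_1^{(N-1)r}\subset U(\la,\nu).\qedhere
\]
\end{proof}

In type $B_n$, condition \eqref{eq:a} says $2j\le|\nu|$. So the two lemmas prove the theorem in this type.

\subsubsection{Type $D_n$ with $z=z_0$}
Assume \eqref{eq:a} and $j\in J(\nu)$. Let $\la^\flat=e_1$ if $\la=e_1$, and $\la^\flat=0$ otherwise. Then
\[
\nu_1+\dots+\nu_{n-1}-|\la^\flat|=m_{n-1}+m_n\ge2j.
\]
Let $\nu^\flat$ consist of the first $2j+|\la^\flat|$ boxes of $\nu$, read row by row. It has at most $n-1$ parts, $j\in J(\nu^\flat)$, and $\nu^\flat-\la^\flat\le\mu-\la$. By Lemma \ref{lem:lower}, $z_0t^{-j}\in\Theta(\la^\flat,\nu^\flat)\subset\Theta(\la,\mu)$.

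\subsubsection{Type $D_n$ with $z\ne z_0$}
Then $n$ is even, and by symmetry we may take $z=\ca1+\ca3+\dots+\ca{n-3}+\ca n$. Condition (c) is automatic, since $j\le m_1\le\nu_1$. We must show that \eqref{eq:a} suffices.

Put $\mu^0=\la$ and $\mu^{b+1}=\mu^b+e_1+e_i$, where $i$ is the first index at which the coordinates $2,\dots,n$ of $\mu^b$ attain their minimum. The $\mu^b$ are dominant, and consecutive pairs are steps. Also $\mu^b+\theta^\vee\le\mu^{b+2}$, because the difference is $(e_1-e_2)+(e_i+e_{i'})$ with $i\neq i'$. Lemma \ref{lem:min} with $A=\{1,n\}$ gives $\mu^j\le\mu$.

It remains to prove that $\delta_a\in U(\mu^b,\mu^{b+a})$ for all $a\ge1$ and $b\ge0$. We use induction on $a$; the case $a=1$ is clear. For even $a$, use $\delta_a=\delta_{a/2}^2$. For $a=2N-1\ge3$, the product $\delta_N\delta_{N-1}$ lies in $U(\mu^b,\mu^{b+a})$ by induction. The pair $(\mu^b,\mu^{b+1}+(N-1)\theta^\vee)$ is a sum of $N$ steps, and its second entry is $\le\mu^{b+a}$. So $U_N\subset U(\mu^b,\mu^{b+a})$, and Lemma \ref{lem:sym} concludes the proof.

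\section{Proof of Theorem \ref{thm:tangent} for ramified groups}\label{sec:ramified}

The special vertices of the apartment form one orbit under $T^\ad(F)$, except in type ${}^2A_{2n}$, where they form two. We work with standard representatives. If $E/F$ is tame of degree $e$, we write $E=k((u))$ with $u^e=t$.

\subsection{Unitary groups}\label{sec:unitary}
In types ${}^2A_{2n-1}$ and ${}^2A_{2n}$, dominant coweights are partitions with at most $n$ parts. We have $\bar\theta^\vee=2e_1$ and $m_1=\mu_1-\la_1$. In the first type $\ca n=2e_n$, $\la\in\{0,e_1\}$ and $\qm=e_1+e_2$. In the second type $\ca n=e_n$, $\la=0$ and $\qm=e_1$.

Write $m_1=2s+c$ with $c\in\{0,1\}$. Then $\mu-\la\ge s\bar\theta^\vee+c\qm$. By Corollaries \ref{cor:fusion} and \ref{cor:chain}, an element $\xi$ lies in $\Theta(\la,\mu)$ provided that
\begin{equation}\label{eq:unitary}
\cO\,t^s\xi\subset\Theta(0,c\qm).
\end{equation}
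Let $\xi\in K_{H^\ad}$ with $\pol(\xi_1)\le m_1$.

In type ${}^2A_{2n-1}$, for any $p$, the equations $\alpha_i(\xi)=0$ for $i<n$ give $\xi_i=i\xi_1$ in $E/\cO_E$. So the components of $t^s\xi$ have pole order at most $c$ in $E$. The last component lies in $F/\cO$ and therefore vanishes. For $i<n$ the coroot $\ca i$ is conjugate to $\qm$. Hence \eqref{eq:unitary} follows from Lemma \ref{lem:basic}(3).

In type ${}^2A_{2n}$ the prime $p$ is odd, and $K_{H^\ad}$ consists of the scalar matrices $\xi_1$ which are odd in $u$. If $\pol(\xi_1)<m_1$, then $t^s\xi=0$ and \eqref{eq:unitary} holds.

Let $x$ be absolutely special. The quasi-minuscule Schubert variety for $H^\ad$ is not normal \cite[Corollary 6.2]{HLR}. By Proposition \ref{prop:reduce} and Lemma \ref{lem:a}, the scalar $u^{-1}$ therefore lies in $\Theta(0,\qm)$. So \eqref{eq:unitary} also holds when $\pol(\xi_1)=m_1$.

Now let $x$ be not absolutely special, and let $\mu\neq0$. Choose a basis $v_{-n},\dots,v_n$ in which the hermitian form is antidiagonal with entries $1$. Then $P$ stabilizes the mutually dual lattices
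\[
\Lambda=\langle u^{-1}v_1,\dots,u^{-1}v_n,v_0,v_{-1},\dots,v_{-n}\rangle,\qquad\Lambda'=\cO_Ev_0+u\Lambda.
\]
We have $t^\mu\Lambda'\subset u^{1-m_1}\Lambda$, hence $k_1t^\mu k_2v_0\in u^{1-m_1}\Lambda$. So a scalar $\xi\in\Theta(0,\mu)$ satisfies $\pol(\xi_1)<m_1$.

\subsection{Orthogonal groups}\label{sec:orthogonal}
Let $H$ be of type ${}^2D_{n+1}$ with $n\ge3$ and $p=2$. Let $u\bar u=t$ and $d_0=u+\bar u$, so that $0\neq d_0\in t\cO$. We have $H=\Spin(V)$, where $V=V_0\perp E$ is the sum of $n$ hyperbolic planes and the norm form. The torus acts on $E$ through $\omega_n/\bar\omega_n$. Here $\ca n=e_n$, $\mu-\la=\nu$ and $m_n=|\nu|$.

Let $\Lambda_0\subset V_0$ be the standard lattice and $\Lambda=\Lambda_0\oplus\cO_E$. Its dual is $\Lambda^\#=\Lambda_0\oplus d_0^{-1}\cO_E$. The group $P(k)$ is generated by the units of $T$ and by root elements which act as Eichler transformations attached to vectors of $\Lambda$. For a unit $y\in\cO_E$ we have $y/\bar y\in1+d_0\cO_E$. Therefore
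\begin{equation}\label{eq:disc}
(g-1)\Lambda^\#\subset\Lambda\qquad\text{for all }g\in P(k).
\end{equation}

If $\la\neq0$, represent $t^\la$ by the similitude acting as $\diag(t,1)$ on each plane and as $u$ on $E$. In both cases $t^\la$ acts on $E$ by some $c_0\in\{1,u\}$. We can choose $t^\mu$ to act on $E$ by $c=c_0w/\bar w$, where $w=1$ if $|\nu|$ is even and $w=u$ otherwise.

Let $\xi\in K_{H^\ad}$ satisfy (a), and write $\xi_n=y_0+y_1u$. Then $2\pol(y_0)\le|\nu|$ and $2\pol(y_1)-1\le|\nu|$. The equations $\alpha_i(\xi)=0$ show that each $\xi_i$ with $i<n$ equals $0$ or $\tr\xi_n=d_0y_1$. Write $\xi=\xi^0+\xi^1$ with $\xi^0=(0,\dots,0,y_0)$. The theorem follows from three claims.

\smallskip
\emph{Claim 1. If $\xi\in\Theta(\la,\mu)$, then $\pol(y_1)\le\nu_1$.}
By \eqref{eq:disc}, $P(k)$ fixes each vector of $\cO_E\subset d_0\Lambda^\#$ modulo $d_0\Lambda$. Also $t^\mu\Lambda\subset t^{-\nu_1}\Lambda$, and $c-c_0\in d_0t^{-\nu_1}\cO_E$ because $u/\bar u-1=d_0/\bar u$. Hence $k_1t^\mu k_2$ sends $1\in E$ into $c_0+d_0t^{-\nu_1}\Lambda$. The element $(1+\ve\xi)t^\la$ sends it to $c_0(1+\ve d_0y_1)$. So $c_0y_1\in t^{-\nu_1}\cO_E$, which proves the claim.

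\smallskip
\emph{Claim 2. If $j=\pol(y_1)\le\nu_1$, then $\xi^1\in\Theta(\la,\mu)$.}
We may assume $j\ge1$. The lattice $L=\cO^{n-1}\oplus u^{-1}\cO_E$ is tangent to $e_1$ by Lemma \ref{lem:basic}(3), and $\xi^1$ lies in the image of $t^{1-j}L$.

Let $\mu^b$ be the absolute coweight $(b,\pi,0)$, where $\pi$ is the most balanced partition of $b$ into $n-1$ nonnegative parts. The differences $\mu^{b+1}-\mu^b=e_1+e_i$, with $2\le i\le n$, have full support in $D_{n+1}$. So $\mu^{j-1}$ is $(j-1)$-large, and $t^{1-j}L$ is tangent to $e_1+\bar\mu^{j-1}$. This coweight has first coordinate $j$ and size $2j-1$. It is $\le\nu$ by Lemma \ref{lem:min} with $A=\{1,n\}$.

\smallskip
\emph{Claim 3. We have $\xi^0\in\Theta(\la,\mu)$ if and only if all exponents of $y_0$ lie in $J(\nu)$.}
The subgroup $\Spin(V_0\perp F)$ is split of type $B_n$. Its standard hyperspecial subgroup lies in $P$, and $\xi^0=z_0y_0$. Let $j\in J(\nu)$ be an exponent of $y_0$, and let $\nu^\flat\le\nu$ consist of the first $2j$ boxes of $\nu$. Lemma \ref{lem:lower} gives $z_0t^{-j}\in\Theta(0,\nu^\flat)\subset\Theta(\la,\mu)$.

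For the converse, embed $V$ in the split space $V^+=V_0\perp(\End_F(E),\det)$. The lattice $\Lambda^+=\Lambda_0\oplus\End_\cO(\cO_E)$ is self-dual and contains $\Lambda$. Its orthogonal projection to $V$ therefore lies in $\Lambda^\#$. By \eqref{eq:disc}, $P$ stabilizes $\Lambda^+$.

Extend $t^\la$ by left multiplication by $c_0$ on $\End_F(E)$. Then $t^\mu$ acts on this summand by $X\mapsto c_0wX\bar w^{-1}$. Up to reordering, its relative position for $\Lambda^+$ arises from $\mu$ by appending $(0,0)$ or $(1,0)$ if $\la=0$, and $(\frac12,\pm\frac12)$ otherwise. The associated partition $\nu^+$ is thus $\nu$, possibly with one more part equal to $1$. In particular $J(\nu^+)\subset J(\nu)$.

If $\xi^0\in\Theta(\la,\mu)$, then $z_0y_0$ is tangent to the corresponding Schubert variety for $\Spin(V^+)$ at a point of its closed orbit. Being central, it is tangent at every point of that orbit. Lemma \ref{lem:upper} shows that the exponents of $y_0$ lie in $J(\nu^+)$.

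\subsection{Types ${}^3D_4$ and ${}^2E_6$}
Here $(p,e)=(2,3)$ or $(3,2)$, so $H$ is tame. The space $K_{H^\ad}$ is the image of $\Lie Z$. The map $\xi\mapsto\xi_1$ identifies $\Lie Z$ with the series in $u$ having no term of degree divisible by $e$. Put
\[
L_d=\{\xi\in\Lie Z:\xi_1\in u^{-d}\cO_E\},\qquad\text{so that }t^{-1}L_d=L_{d+e}.
\]

View $P(k)$ inside the split group over $k[[u]]$. The constant terms of its elements lie in the fixed group $H_0$ of the pinned automorphism $\sigma$, which is $G_2$ or $F_4$. Let $V$ be the representation of highest weight $\omega_1$, on which $\xi\in\Lie Z$ acts by $\xi_1$. It contains a vector $v\ne0$ fixed by $H_0$, namely the unit of the octonions or of the Albert algebra.

The element $t^\mu$ is a constant torus element times the value at $u$ of a cocharacter of $H_0$. So $t^\mu v$ is constant, while $t^\mu$ has pole order $m_1$ on $V$. Since $k_2v=v+O(u)$, the vector $k_1t^\mu k_2v$ has pole order less than $m_1$ for $\mu\neq0$. This proves that (e) is necessary.

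\subsubsection{Type ${}^3D_4$}
Write coweights as $(m_1,m_2)$, so that $\qm=(2,1)$. By Lemma \ref{lem:basic}(3), $L_{2s-1}$ is tangent to $s\qm$ for $s=0,1,2$; here we use $L_3=L_2$. By Corollary \ref{cor:chain}, $\theta^\vee$ is $1$-large and $\cw1+\cw3+\cw4$ is $2$-large. Their images are $(3,2)$ and $(6,3)$.

Apply Corollary \ref{cor:fusion}, using the first of these at most once and the second any number of times. It shows that $L_{m-1}$ is tangent to $(m,\lceil m/2\rceil)$ for all $m\ge2$. A nonzero dominant $\mu$ has $2m_2\ge m_1\ge2$. Hence $L_{m_1-1}$ is tangent to $\mu$.

\subsubsection{Type ${}^2E_6$}
The coefficients $(m_1,m_2)$ are $(2,1)$ for $\qm=\bar\omega_1^\vee$ and $(2,2)$ for $\bar\theta^\vee$. Also $\bar\kappa=2\qm$. By Lemma \ref{lem:basic}(3), $L_{2s-1}$ is tangent to $s\qm$ for $s=0,1$.

Apply Corollary \ref{cor:fusion} to the $d$-large coweights of Section \ref{sec:E}, namely $\frac{d-1}2\kappa+\theta^\vee$ for odd $d$ and $\frac d2\kappa$ for $6\mid d$. We find that $L_{2s-1}$ is tangent to
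\[
\gamma_s=(s-1)\qm+\bar\theta^\vee\quad\text{for all }s\ge1,\qquad\text{and to}\quad s\qm\quad\text{for }s\equiv0,1\pmod6.
\]

Given $\mu\neq0$, put $s=\lfloor m_1/2\rfloor$, so that $L_{m_1-1}=L_{2s-1}$. Pair \eqref{eq:E6} with a dominant lift of $\mu$. This gives $2m_2\ge m_1$, with equality only for multiples of $\qm$. If $\mu\ne s\qm$, it follows that $m_2>s$, and $\mu\ge\gamma_s$ by Lemma \ref{lem:min} with $A=\{1,2\}$. If $\mu=s\qm$ with $s\ge2$, then $\mu\ge\gamma_{s-1}$. Hence (e) and (f) are sufficient.

It remains to prove that (f) is necessary. Let $\mu=s\qm$. Write $\kappa=\beta^\vee+\sigma\beta^\vee$, where the root $\beta=(1,1,2,2,1,1)$ is orthogonal to $\sigma\beta$. Then
\[
t^\mu=\kappa(u^s)\,c,\qquad c=\sigma\beta^\vee((-1)^s).
\]
The weights of $\kappa$ on $V$ and on the Lie algebra lie in $[-2,2]$.

Write $k_2=(1+uW+O(u^2))k_2(0)$, so that $\sigma W=-W$. The component $W_{-2}$ of weight $-2$ is a combination of the root vectors for $-\beta$ and $-\sigma\beta$, since all other roots of weight $-2$ are fixed by $\sigma$. So $c$ commutes with $W_{-2}$. As $V$ is minuscule, $c$ acts by $(-1)^s$ on its subspace of weight $-2$. For $g=k_1t^\mu k_2$ we obtain, modulo $u^{2-2s}V[[u]]$,
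\[
gv\equiv(-1)^su^{1-2s}k_1W_{-2}v,\qquad u\frac{dg}{du}g^{-1}v\equiv u^{1-2s}k_1W_{-2}v.
\]
Thus $u\frac{dg}{du}g^{-1}v-(-1)^sgv$ has pole order at most $2s-2$.

Take $g=1+\ve\xi$ with $\xi\in\Lie Z$ tangent and $\pol(\xi_1)=2s-1$. The bound forces $1-2s-(-1)^s=0$ in $k$. As $p=3$, this means $s\equiv0,1\pmod6$. This completes the proof of Theorems \ref{thm:tangent} and \ref{thm:main}.

\section{The classification results}

\begin{proof}[Proof of Corollary \ref{cor:adjoint}]
(1) The least pole order of a nonzero element of $K_G$ is $1$. By Section \ref{sec:unitary}, the intersection in Theorem \ref{thm:main} is nonzero exactly when $m_1>1$.

(2) An element of $K_G$ is determined by $\xi_1$, since $\xi_i=i\xi_1$. For $n$ even the only condition on $\xi_1$ is $\tr\xi_1\in\cO$, which allows a simple pole. For $n$ odd the condition is $\xi_1\in F/\cO$, so the least pole order in $E$ is $2$. Now apply Section \ref{sec:unitary}.

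(3) The maximal torus of $\mathrm{GSO}(V)$ is $\mathbb G_m^n\times\Res_{E/F}\mathbb G_m$. The image of $\xi=(0,\dots,0,u^{-1})$ in its Lie algebra has coordinates $0$ and $\tr(u^{-1})\in\cO$. So $\xi$ lies in $K_G$ for $\mathrm{GSO}(V)$ and for its adjoint group. It lies in $\cN_H(\mu)$ whenever $\nu\ne0$, while $\cN_H(\mu)=0$ for $\nu=0$.

The maximal torus of $\mathrm{SO}(V)$ is $\mathbb G_m^n\times(\Res_{E/F}\mathbb G_m)/\mathbb G_m$. The N\'eron model of the last factor has Lie algebra $\cO_E/\cO$. Hence $K_{\mathrm{SO}(V)}=\{(0,\dots,0,y_0):y_0\in F/\cO\}$. Since $1\in J(\nu)$ for every $\nu$, this space meets $\cN_H(\mu)$ nontrivially exactly when $|\nu|\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:res}]
Use the uniformizer $t^{1/e}$ of $F'$. Then $K_G$ consists of the central polar parts all of whose exponents are multiples of $e$. This gives (1).

In (2), an exponent $j$ occurs in $\cN_H(\mu)$ if and only if $2j\le|\mu|$ and $j+r\le\mu_1+\dots+\mu_{2r}$. If this holds for a multiple $j$ of $e$, then $r(e+1)\le j+r\le r(\mu_1+\mu_2)$. So it also holds for $j=e$, where it reads $2e\le|\mu|$ and $e<\mu_1+\mu_2$.
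\end{proof}

\end{document}
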